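# Fluctuation-induced rise of the Néel temperature and the second incommensurate phase of CsCuCl₃ in transverse field

Claude

*Autonomous unpublished manuscript*

## Abstract

In a transverse field, CsCuCl₃ acquires a second incommensurate phase (IC₂), and its Néel temperature $T_{\rm N}$ rises. The Landau theory of Jacobs and Nikuni gives the new phase numerically, using a phenomenological biquadratic term, but does not give the rise. Here their free energy is treated as the Hamiltonian of a fluctuating field, and the one-loop renormalization-group equations, including the cubic term induced by the magnetic field, are solved in closed form. To leading order in $\epsilon=4-d$, $T_{\rm N}$ rises with field once the helix pitch exceeds a threshold, and it falls again at high field. This holds for every stable non-negative value of the biquadratic coefficient, including zero. An exact rearrangement of the free energy then locates a bicritical point on the rising boundary, beyond which the paramagnet orders continuously into IC₂. For the coefficient used by Jacobs and Nikuni, there is a range of pitch and field in which $T_{\rm N}$ rises and IC₂ is proved to be the global minimum.

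## I. Introduction

CsCuCl₃ is a ferromagnetically stacked triangular antiferromagnet (TAFM). A Dzyaloshinskii–Moriya (DM) interaction twists its $120^\circ$ structure into a helix with a period of about 71 layers. The classical degeneracy of the TAFM makes the material unusually sensitive to fluctuations.

Near $T_{\rm N}=10.65$ K, a field in the planes has two effects missing from mean-field theory [1,2]. Above about 4 T, a second incommensurate (IC) phase separates the distorted helix IC₁ from the paramagnet (P). Also, $T_{\rm N}$ increases with field [3,4]. The transition is tricritical or weakly first-order in zero field [5], whereas IC₂→P appears continuous [4].

Jacobs and Nikuni (JN) [6] added a biquadratic term to the Landau free energy and obtained IC₂ numerically. Their theory gives no increase of $T_{\rm N}$, and they argued that a general fourth-order Landau theory gives none either. They also found IC₂→P to be first-order. The other fluctuation theories of the material that I know of concern low temperatures [7].

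For the TAFM without the DM term, the increase is known from simulations [8,9]. Plumer, Mailhot and Caillé [9] identified the field-induced cubic invariant, and reproduced the topology of their simulated phase diagram by adjusting Landau coefficients by hand. The zero-field renormalization-group equations are well known [10]. So is the effect of a field acting as a quadratic anisotropy, both in ordinary antiferromagnets [11] and in stacked triangular ones [12]. I know of no calculation that follows the cubic term through the renormalization, or that obtains both effects in CsCuCl₃ from one theory.

This article gives such a calculation. Fluctuations with wavelengths shorter than the pitch reverse the sign of the coefficient that couples $H^2$ to the order parameter (Section III). The renormalized free energy then gives both the rise of $T_{\rm N}$ and the IC₂ phase (Section IV). Section III is a leading-order expansion in $\epsilon$, and its use at $d=3$ is an extrapolation. The variational statements of Section IV are exact for the functional to which they are applied.

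## II. Hamiltonian

The main interactions are the ferromagnetic chain exchange $2J_0$, the antiferromagnetic in-plane exchange $2J_1$ and the DM term $D$, with $J_0=28$ K, $J_1=4.9$ K and $D=5$ K. For planar order parameters ${\bf m}_{jl}$ on sublattice $j$ and layer $l$, the JN free energy per site is the average of

$$\tfrac12\alpha_1{\bf m}_{jl}^2+{\bf m}_{jl}\cdot{\bf m}_{j+1,l}-h\,m^x_{jl}+\tfrac14{\bf m}_{jl}^4-\tfrac12\gamma({\bf m}_{jl}\cdot{\bf m}_{j+1,l})^2-\delta_1{\bf m}_{jl}\cdot({\bf m}_{j,l+1}-{\bf m}_{jl})-\delta_2\,\hat{\bf z}\cdot({\bf m}_{jl}\times{\bf m}_{j,l+1}).\tag{1}$$

Here $\alpha_1$ is linear in $T$, $h\propto H$, $\delta_1=1.9$ and $\delta_2=0.17$. I take $0\le\gamma<\frac12$, the upper limit being required for stability. JN chose $\gamma=0.2$; for $\gamma=0$ there is no phenomenological term. I allow ${\bf m}$ to vary within the planes and use (1) in the Boltzmann weight.

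Write ${\bf m}_j={\bf M}+{\rm Re}(\boldsymbol\psi\,e^{2\pi ij/3})$, with ${\bf M}=M\hat{\bf x}$ and $\boldsymbol\psi=(X,Y)$ complex. Only $\boldsymbol\psi$ is soft, and $M\simeq h/(\alpha_1+2)$. At weak coupling and long pitch, the massive modes give only higher-order corrections.

Put $\rho=\bar{\boldsymbol\psi}\cdot\boldsymbol\psi$ and $\sigma=\boldsymbol\psi\cdot\boldsymbol\psi$. The sublattice averages are

$$\langle{\bf m}^4\rangle=M^4+M^2\rho+2|{\bf M}\cdot\boldsymbol\psi|^2+{\rm Re}[({\bf M}\cdot\boldsymbol\psi)\sigma]+\tfrac14\rho^2+\tfrac18|\sigma|^2,$$

$$\langle({\bf m}_j\cdot{\bf m}_{j+1})^2\rangle=M^4-\tfrac12M^2\rho+\tfrac12|{\bf M}\cdot\boldsymbol\psi|^2-\tfrac12{\rm Re}[({\bf M}\cdot\boldsymbol\psi)\sigma]+\tfrac1{16}\rho^2+\tfrac18|\sigma|^2 .$$

For a long pitch, the density relative to the P state is therefore

$$f=c\left(|\partial_zX+q_0Y|^2+|\partial_zY-q_0X|^2\right)+c_\perp|\nabla_\perp\boldsymbol\psi|^2+r\rho+V,\tag{2}$$

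$$V=u\rho^2+v|\sigma|^2+w\,{\rm Re}[({\bf M}\cdot\boldsymbol\psi)\sigma]+b_1M^2\rho+b_2|{\bf M}\cdot\boldsymbol\psi|^2 .\tag{3}$$

The parameters are $c=\delta_1/4$, $q_0=\delta_2/\delta_1$ and $r=(\alpha_1-1)/4-E$, where $E=cq_0^2$ is the DM energy.

For planar spins, the last two terms of (3) equal $M^2[b\rho+a(|X|^2-|Y|^2)]$, with $b=b_1+b_2/2$ and $a=b_2/2$. The bare values are

$$32\,(u_0,v_0,w_0,b_0,a_0)=(2-\gamma,\ 1-2\gamma,\ 8+8\gamma,\ 16+4\gamma,\ 8-4\gamma).\tag{4}$$

Since $b_0>0$, a weak field lowers $T_{\rm N}$ in Landau theory.

## III. Landau theory with fluctuations

Work in $d=4-\epsilon$ dimensions with $n$ spin components. Scale the transverse coordinates so that the gradient energy is $c|\nabla\boldsymbol\psi|^2$, and let $v_{\rm c}$ be the volume per site. At wavenumbers $k\gg q_0$ the DM term can be dropped from the propagator.

Eliminating a thin shell of modes adds $\frac12Tv_{\rm c}\int{\rm Tr}\ln(2ck^2+V'')\,d^dk/(2\pi)^d$ to the potential, where $V''$ is the Hessian in the $2n$ real fields. The term linear in $V''$ shifts $r$ by a field-independent amount, which is absorbed in $T_{\rm N}(0)$. In the quadratic term,

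$${\rm Tr}(V'')^2=8\sum_{ij}\left(|V_{ij}|^2+|V_{i\bar j}|^2\right),$$

where the subscripts denote derivatives with respect to $\psi_i$ and $\bar\psi_j$. With $k_0$ the cutoff, this gives

$$\frac{dV}{d\tau}=-\frac14\sum_{ij}\left(|V_{ij}|^2+|V_{i\bar j}|^2\right),\qquad \tau(k)=\frac{2Tv_{\rm c}}{c^2}\int_{k<|k'|<k_0}\frac{d^dk'}{(2\pi)^dk'^4}.\tag{5}$$

From (3),

$$V_{ij}=2u\bar\psi_i\bar\psi_j+2v\bar\sigma\delta_{ij}+w(M_i\psi_j+M_j\psi_i+{\bf M}\cdot\boldsymbol\psi\,\delta_{ij}),$$

$$V_{i\bar j}=(2u\rho+b_1M^2)\delta_{ij}+2u\bar\psi_i\psi_j+4v\psi_i\bar\psi_j+b_2M_iM_j .$$

Squaring and collecting invariants, with a dot for $d/d\tau$, one finds

$$\begin{aligned}
-\dot u&=(n+4)u^2+4uv+4v^2, &\qquad -\dot b_1&=[(n+1)u+2v]b_1+ub_2+\tfrac12w^2,\\
-\dot v&=6uv+nv^2, & -\dot b_2&=(u+2v)b_2+\tfrac14(n+6)w^2,\\
-\dot w&=[3u+(n+2)v]w, & -\dot r&=[(n+1)u+2v]r .
\end{aligned}\tag{6}$$

The equations for $u$ and $v$ are the known ones [10]. As a check, their fixed rays with $v\ne0$ merge at the known values $n=12\pm4\sqrt6$. The important terms here are those in $w^2$: fluctuations coupled by the cubic vertex lower the masses in proportion to $M^2$.

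**Solution.** Take $n=2$; Appendix B treats $n=3$. The variable $s=2+u/v$ obeys $\dot s=-2vs$. It decreases from

$$s_0=\frac{4-5\gamma}{1-2\gamma}\ge4$$

and reaches the stability limit $s=2$ (that is, $u=0$) at finite $\tau$. Dividing (6) by $\dot s$ and integrating gives

$$v=v_0\left(\frac{s_0}{s}\right)^5e^{3(s-s_0)},\qquad \frac{w^2}{v}=Ks^3,\qquad \frac r{r_0}=Z=\left(\frac{s_0}{s}\right)^2e^{3(s-s_0)/2},\tag{7}$$

with $K=w_0^2/(v_0s_0^3)$. The remaining equations are linear:

$$\frac{db}{ds}=\left(\frac32-\frac2s\right)b+\frac34Ks^2,\qquad \frac{da}{ds}=\frac a2+\frac12Ks^2 .$$

Their solutions are

$$\begin{aligned}
s^2b&=[s_0^2b_0+Kp(s_0)]\,e^{3(s-s_0)/2}-Kp(s), & p&=\tfrac12s^4+\tfrac43s^3+\tfrac83s^2+\tfrac{32}9s+\tfrac{64}{27},\\
a&=[a_0+K\tilde p(s_0)]\,e^{(s-s_0)/2}-K\tilde p(s), & \tilde p&=s^2+4s+8 .
\end{aligned}\tag{8}$$

**Sign reversal.** For every $0\le\gamma<\frac12$, each of $a$ and $b$ changes sign exactly once, at values $s_a$ and $s_b$ greater than $8/3$.

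To prove this, put $C=Ks_0^2$, so that $32C=64(1+\gamma)^2/(4-5\gamma)\ge16(1+\gamma)^2$. The solutions can be written

$$\frac bZ=b_0-\frac{3C}4\int_0^{s_0-s}\Big(1-\frac x{s_0}\Big)^4e^{3x/2}dx,\qquad a\,e^{(s_0-s)/2}=a_0-\frac C2\int_0^{s_0-s}\Big(1-\frac x{s_0}\Big)^2e^{x/2}dx .$$

Both right-hand sides decrease strictly along the flow. For $0<x\le\frac43$ and $s_0\ge4$, the first integrand exceeds 1 and the second exceeds $0.86$. At $s=s_0-\frac43\ge\frac83$ we therefore have

$$32\,b/Z<16+4\gamma-16(1+\gamma)^2\le0,\qquad 32\,a\,e^{2/3}<8-\tfrac{32}3(0.86)<0 .$$

This proves the claim.

For $\gamma=0$, Eq. (8) gives $s_a\approx2.97$ and $s_b\approx2.93$. For $\gamma=0.2$ it gives $s_b\approx4.4$. The reversal thus occurs while the quartic form is still stable.

**End of the flow.** The running coupling at scale $k$ is $v\,|d\tau/d\ln k|$. For a bare coupling of order $\epsilon$ or smaller, it is $O(\epsilon)$ at each fixed $s$, so the one-loop approximation is controlled.

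Consider fields with $w^2M^2/v\lesssim E$. Below the scale $q_0$, the soft modes have wavenumbers $\pm q$ along $z$, and no three of these sum to zero. The cubic vertex then generates no further large logarithms. The mass of the soft modes is subsequently renormalized only by a factor, which does not move its zero.

To leading order in $\epsilon$, the phase diagram is therefore that of (2) with the couplings (7) and (8) evaluated at $s=s(\tau(q_0))$. A longer pitch means a smaller $s$. The exceptions are a narrow critical region, pitches so long that the flow reaches $s=2$ first, and high fields. Each is treated below.

## IV. Phase diagram and other results

**An identity for the free energy.** The transverse gradient term is non-negative, so it suffices to consider periodic functions of $z$, of any period. Measure $z$ in units of $1/q_0$ and define

$$\Delta=\frac{aM^2}{2E},\qquad \kappa=\frac{3-\Delta}{1+\Delta},\qquad \Omega=\frac{w^2M^2}{4E(1+\Delta)^2},\qquad t=r+bM^2-E\Delta^2 .$$

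Assume $|\Delta|<1$, and put

$$\xi=X'+(1-\Delta)Y,\qquad \eta=Y'-(1+\Delta)X .$$

Up to the total derivative $2E\Delta({\rm Re}\,\bar XY)'$, the quadratic part of $f$ is $E(|\xi|^2+|\eta|^2)+t\rho$.

For the cubic part, take $W=(X^2Y+\frac13\kappa Y^3)/(1+\Delta)$. Differentiation gives

$$W'=X\sigma+\xi\,\partial_XW+\eta\,\partial_YW .$$

Eliminate $X\sigma$ with this relation and complete the squares, in the manner of a Bogomolny bound. Up to total derivatives,

$$f=E|\mathcal D|^2+t\rho+Q,\tag{9}$$

$$\mathcal D=(\xi,\eta)-g\left(2\bar X\bar Y,\ \bar X^2+\kappa\bar Y^2\right),\qquad g=\frac{wM}{2E(1+\Delta)},$$

$$Q=u\rho^2+v|\sigma|^2-\Omega\left(4|XY|^2+|X^2+\kappa Y^2|^2\right).$$

No expansion has been made in obtaining (9). With $\theta$ the relative phase of $X$ and $Y$,

$$Q=(u+v-\Omega)|X|^4+(u+v-\kappa^2\Omega)|Y|^4+2|XY|^2\,[u-2\Omega+(v-\kappa\Omega)\cos2\theta].\tag{10}$$

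Since $\kappa>1$, $Q$ is positive definite exactly when

$$\kappa^2\Omega<u+v,\qquad |v-\kappa\Omega|<u-2\Omega+\sqrt{(u+v-\Omega)(u+v-\kappa^2\Omega)} .\tag{11}$$

For $u,v>0$ this always holds at small field.

**Néel temperature at low field.** The equations $\xi=\eta=0$ describe a harmonic oscillator of frequency $\hat q=q/q_0=\sqrt{1-\Delta^2}$. The P state is unstable to this mode for $t<0$. If (11) holds, (9) shows that P is the global minimum for $t\ge0$. The boundary is then exactly $t=0$, or

$$\alpha_{1{\rm N}}(H)-\alpha_{1{\rm N}}(0)=\frac4Z\left(-bM^2+\frac{a^2M^4}{4E}\right).\tag{12}$$

If (11) fails, (12) remains a lower bound on the ordering temperature.

Hence **$T_{\rm N}$ increases initially with field when $s<s_b$**, that is, when the pitch exceeds a threshold.

JN's argument against an increase examines the commensurate mode transverse to the field. The mass of that mode involves their coefficient $B_5=4(b-a)$, which they require to be positive. The helical mode involves $b$ instead, and once $a<0$ one can have $b<0$ with $B_5>0$. The second row of the table below is an example.

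**The two IC phases.** Change variables to

$$X=\sqrt{1-\Delta}\,(A+B),\qquad Y=-i\sqrt{1+\Delta}\,(A-B),\qquad I=|A|^2+|B|^2 .$$

On the oscillator motion, $A\propto e^{i\hat qz}$ and $B\propto e^{-i\hat qz}$. The combinations entering $Q$ are

$$\rho=2I-4\Delta\,{\rm Re}\,A\bar B,\qquad \sigma=4AB-2\Delta(A^2+B^2),$$

$$2XY=-2i\hat q(A^2-B^2),\qquad X^2+\kappa Y^2=(8-4\Delta)AB-2(A^2+B^2).$$

The average of $t\rho+Q$ over one period is therefore

$$\Phi=2tI+4\left(UI^2+\Lambda|AB|^2\right),\tag{13}$$

$$U=u+\Delta^2v-(2-\Delta^2)\Omega,\qquad \Lambda=4v+2\Delta^2(u-v)-(12-16\Delta+6\Delta^2)\Omega .\tag{14}$$

States with $AB=0$ have three equivalent sublattices and are IC₁. States with $|A|=|B|$ are IC₂; Appendix A shows that they have the sublattice structure found by JN.

Let $U_*=\min(U,\,U+\Lambda/4)$ and suppose $\Lambda\neq0$. The following statements hold.

(i) If (11) holds, then as $t\to0^-$ the minimum of the averaged density over all periodic configurations is $-t^2/(4U_*)+O(|t|^{5/2})$. Any configuration within $o(t^2)$ of the minimum has, outside a vanishing fraction of its length, $I\simeq|t|/(4U_*)$. There it also has $|AB|\ll I$ if $\Lambda>0$, and $|A|\simeq|B|$ if $\Lambda<0$.

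(ii) If only $U_*>0$ is assumed, the same is true among configurations with $I\le I_0$ everywhere, for some fixed $I_0>0$.

*Upper bound.* Take an oscillator solution $\boldsymbol\psi_1=O(|t|^{1/2})$ that minimizes $\Phi$. Add a correction $\boldsymbol\psi_2=O(|t|)$ that cancels the quadratic term in $\mathcal D$. This is possible because that term contains only the nonresonant wavenumbers $0$ and $\pm2\hat q$; Eq. (A1) gives $\boldsymbol\psi_2$ explicitly. Then $\mathcal D=O(|t|^{3/2})$, and (9) averages to $\min\Phi+O(|t|^{5/2})$, where $\min\Phi=-t^2/(4U_*)$.

*Lower bound.* Let $\mathcal R$ be the derivative along the oscillator motion. This motion is linear and periodic, so

$$t\rho+Q=\Phi+\mathcal RG,\qquad G=tG_2+G_4,$$

with $G_2$ and $G_4$ homogeneous polynomials of degrees 2 and 4. Choose a smooth cutoff $0\le\chi(I)\le1$, equal to 1 for $I\le I_0$ and to 0 for $I\ge2I_0$. Since $\mathcal RI=0$,

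$$(\chi G)'=\chi\,\mathcal RG+(\xi,\eta)\cdot\nabla(\chi G),$$

where the dot is the scalar product of real components.

Subtract this total derivative from (9). For $I\le2I_0$ we have $(\xi,\eta)=\mathcal D+O(I)$ and $|\nabla(\chi G)|=O(I^{3/2}+|t|I^{1/2})$, uniformly in small $I_0$. The term linear in $\mathcal D$ can be absorbed in $E|\mathcal D|^2$. What remains is the pointwise bound

$$f\ge\chi\Phi+(1-\chi)(t\rho+Q)-C_1\left(I^{5/2}+|t|I^{3/2}+t^2I\right){\bf 1}_{I\le2I_0}.$$

If $Q$ is positive definite, so is its average. Choose $I_0$ small and a constant $C_2$ large. For small $|t|$, the right-hand side is then positive when $I\ge C_2|t|$, and is at least $\Phi-O(|t|^{5/2})$ otherwise. This matches the upper bound.

Outside any neighborhood of the minima of $\Phi$, measured on the scale $|t|^{1/2}$, the right-hand side exceeds $\min\Phi$ by a fixed multiple of $t^2$. This gives the statement about $A$ and $B$. In case (ii), $\chi=1$ throughout, so only $U_*>0$ is used. ∎

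**Bicritical point on the rising boundary.** Let $8/3<s<\min(s_a,s_b)$. By Section III this interval is non-empty for every $\gamma$. In it, $T_{\rm N}$ rises, $\Delta\le0$ and $u>2v/3$.

At zero field $\Lambda=4v>0$. As $\Delta\to-1$, $\Omega$ diverges and $\Lambda\to-\infty$. So $\Lambda$ first changes sign at some $M_{\rm b}>0$. Wherever $\Lambda\ge0$, Eq. (14) gives

$$2\Omega\le\frac{8v+4\Delta^2u}{12+6\Delta^2}<u ,$$

and hence $U\ge u-2\Omega>0$. It follows that $U_*>0$ up to $M_{\rm b}$ and for some distance beyond. By (ii), **the state that grows continuously out of P is IC₁ for $M<M_{\rm b}$ and IC₂ just above $M_{\rm b}$.**

No commensurate state intervenes. For constant $\boldsymbol\psi$ at $t=0$, the inequality $|\sigma|\le\rho$ and completion of the square in $|\sigma|$ give

$$f\ge E(1+\Delta)^2\Big(1-\frac{\Omega}{u+v}\Big)|X|^2+E(1-\Delta)^2|Y|^2\ge0 .$$

The table evaluates (7), (8) and (14) in three cases. The last three columns refer to $M_{\rm b}$.

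| $\gamma$ | $s$ | $u/v$ | $32a$ | $32b$ | $32w^2/v$ | $\Delta$ | $\Omega/v$ | $\kappa^2\Omega/v$ |
|---|---|---|---|---|---|---|---|---|
| 0.2 | 5 (bare) | 3 | 7.2 | 16.8 | 153.6 | 0.035 | 0.350 | 2.87 |
| 0.2 | 4.3 | 2.3 | −2.72 | −1.74 | 97.7 | −0.0175 | 0.326 | 3.07 |
| 0 | 2.9 | 0.9 | −0.32 | −0.18 | 24.4 | −0.0084 | 0.330 | 3.03 |

In the first two rows, (11) holds from zero field to beyond $M_{\rm b}$. The second row therefore has a rising $T_{\rm N}$ together with an IC₂ phase that is the global minimum. The inequalities are strict, so this persists in a neighborhood of these values of $\gamma$ and $s$.

The third row has both effects with no biquadratic term. There (11) fails at $M_{\rm b}$. IC₂ is then optimal among small-amplitude states and lower than every commensurate state, but I have not excluded a competing IC state of large amplitude.

**Comparison with the numerical Landau theory.** The first row is the JN theory in the long-pitch limit, with $\Delta=29.6M^2$. It puts the bicritical point at $h=0.104$, in agreement with their numerical lower limit of $0.10$ for IC₂.

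Condition (11) holds up to $h\approx0.127$. Below that field both transitions to P are continuous in this limit, contrary to their classification as weakly first-order. The coefficient $U_*$ changes sign at $h\approx0.17$, beyond which a first-order transition is expected.

At $\alpha_1=1.005$, Eq. (12) puts the instability of P at $h=0.213$. This is 5% above their quoted IC₂→P field of $0.202$; I have not traced the difference.

**Order of the transitions.** In the critical region, $A$ and $B$ fluctuate with the interaction (13). This is the $n=2$ interaction with $v/u$ replaced by $x=\Lambda/(4U)$. Equations (6) then give

$$\dot x\propto Ux^2(1+2x).$$

For $x>0$ the flow runs away, so IC₁→P becomes weakly first-order [13]. For $-\frac12<x<0$ it tends to $x=0$, so IC₂→P remains continuous near the bicritical point. Both results agree with the observations [4,5]. The runaway occurs on a scale exponentially smaller than $q_0$ as $\epsilon\to0$, and does not affect (12) at leading order.

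**Néel temperature for very long pitch.** Suppose the flow reaches $s=2$ at a scale $k_1\gtrsim q_0$. This includes the case $D=0$. The zero-field transition is then the usual fluctuation-induced first-order one [13], into a state with $\sigma=0$ and $v\rho\sim ck_1^2$.

In this state the $w$ and $a$ terms vanish. A weak field changes its free energy by $bM^2\rho$, which is negative because $s_b>2$. Relaxation of the state lowers the free energy further. Since $\rho$ is of order $1/\epsilon$, the P phase has no comparable term. By the Clausius–Clapeyron relation, $T_{\rm N}$ rises. The rise therefore occurs for all pitches beyond the threshold.

**Néel temperature at high field.** When $w^2M^2/v\gg E$, the DM term is negligible. The flow then stops at $ck^2\sim w^2M^2/v$, so $s$ increases toward $s_0$ as the field grows. The inequality used above for constant states now gives

$$f\ge\Big[r+\Big(b+a-\frac{w^2}{4(u+v)}\Big)M^2\Big]|X|^2+\big[r+(b-a)M^2\big]|Y|^2 .$$

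Equality is attained by the collinear state $Y=0$, $X=-wM/[2(u+v)]$. It is also approached as $Y\to0$ with $X=0$. The boundary is therefore

$$\alpha_{1{\rm N}}(H)-\alpha_{1{\rm N}}(0)=\frac{4M^2}{Z}\max\Big\{a-b,\ \frac{w^2}{4(u+v)}-a-b\Big\}.\tag{15}$$

The second entry is positive when $a,b<0$. At $s=s_0$ the two entries, multiplied by 32, are

$$-8(1+\gamma)\qquad{\rm and}\qquad \frac{16(1+\gamma)^2}{3(1-\gamma)}-24 .$$

Both are negative for $\gamma<\frac12$. Thus **$T_{\rm N}(H)$ passes through a maximum and then falls below $T_{\rm N}(0)$**, giving the nose that is missing from the JN phase diagram.

For $\gamma=0$, the shift (15) changes sign at $s\approx3.23$. The first-order collinear transition gives way to the continuous transverse one at $s\approx3.34$. This is the sequence found by simulation of the stacked XY model [9].

**Size of the effect.** This last paragraph is only an estimate. For spin $\frac12$ with $\gamma=0$, the mean-field values in lattice units are $c=J_0/8$, $c_\perp=3J_1/32$ and $v_0=T/96$. In three dimensions the loop with external wavenumber $q_0$ replaces the integral in (5) by $1/(8q_0)$. Then

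$$v_0\tau\approx\frac{T_{\rm N}^2}{3\sqrt3\,J_0J_1q_0}\approx1.8 .$$

The threshold for a rising $T_{\rm N}$ is $v_0\tau=\int_{s_b}^4v_0\,ds/(2sv)\approx0.43$, so fluctuations appear strong enough in CsCuCl₃. Taken literally, the estimate puts $s$ below $8/3$, outside the interval in which the continuous IC₂ transition was established. It is too crude to fix $s$, and I attempt no quantitative fit.

## V. Summary

Thermal fluctuations acting through the field-induced cubic term reverse the sign of the $H^2$ coupling in the Landau free energy of CsCuCl₃. To leading order in $\epsilon$, $T_{\rm N}$ rises with field for all sufficiently long pitches and falls at high field. No biquadratic term is needed.

For a range of pitches, the rising boundary contains a bicritical point, located by $\Lambda=0$ in (14). Below it the transition is weakly first-order, into IC₁. Just above it the transition is continuous, into IC₂. Global optimality of IC₂ is proved where (11) holds, which includes a range of pitches for the JN value $\gamma=0.2$. Global optimality for $\gamma=0$, and a quantitative treatment in three dimensions, remain open.

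## Appendix A: Sublattice structure of IC₂

The phase of $AB$ is fixed at sixth order. Solving $\mathcal D=0$ at second order gives

$$X_2=g\,[x_0\bar A\bar B+x_2(\bar A^2+\bar B^2)],\qquad Y_2=ig\,y_2(\bar A^2-\bar B^2),\tag{A1}$$

$$x_0=-\frac{8-4\Delta}{1+\Delta},\qquad x_2=-\frac{6+4\Delta}{3(1+\Delta)},\qquad y_2=-\frac{2(3+\Delta)}{3\hat q}.$$

Assign charge 1 to $A$ and $B$. Then $\boldsymbol\psi_2$ has charge $-2$, and all third-order terms have charge 1. The only phase-dependent terms at sixth order are the terms $\psi_1\psi_1\bar\psi_2\bar\psi_2$ in $Q$ and their conjugates. By (10), they average to $2g^2\Gamma\,{\rm Re}(AB)^3$, where

$$\begin{aligned}\Gamma={}&(u+v-\Omega)(1-\Delta)(2x_0^2+4x_2^2+4x_0x_2)+4(u+v-\kappa^2\Omega)(1+\Delta)y_2^2\\&+(v-\kappa\Omega)\left[4(1-\Delta)y_2^2+(1+\Delta)(2x_0^2+4x_2^2-4x_0x_2)\right]+4(u-2\Omega)\hat q\,x_0y_2 .\end{aligned}$$

At $\Delta=0$ this is $32(9u+10v-24\Omega)$, which equals $32(9u+2v)$ at the bicritical point. It is also positive at the three bicritical points in the table.

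Hence $(AB)^3<0$. Up to a relabeling of sublattices, $\boldsymbol\psi_1$ is purely imaginary and $\boldsymbol\psi_2$ is real. Two sublattices carry opposite helices. The third has no first-order modulation and oscillates about the field with half the period. This is the structure that JN found numerically and compared with the neutron data [4,6].

## Appendix B: Three-component spins

The exchange in CsCuCl₃ is nearly isotropic, so the sign reversal should also be checked for $n=3$. Take $\gamma=0$ and define

$$y=u/v,\qquad R=y^2+y+4,\qquad \vartheta=\int_2^y\frac{dy'}{R(y')},\qquad \beta=b_1+\frac{b_2}3 .$$

Equations (6) give $\dot y=-vR$ and $w^2/v=2e^{7\vartheta}$, together with

$$R\frac{d\beta}{dy}=(4y+2)\beta+\frac{5w^2}{4v},\qquad R\frac{db_2}{dy}=(y+2)b_2+\frac{9w^2}{4v}.$$

The initial values at $y=2$ are $32\beta=40/3$ and $32b_2=16$. The solutions, which can be verified by substitution, are

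$$32\beta=\frac{30}{763}\Big(y^4+9y^3+44y^2+\frac{416}3y+296\Big)e^{7\vartheta}-\frac{44840}{2289}\Big(\frac R{10}\Big)^2,$$

$$32b_2=\frac{72}{17}(y+6)e^{7\vartheta}-\frac{304}{17}\Big(\frac R{10}\Big)^{1/2}e^{3\vartheta/2}.$$

At $y=0.8$ one has $\vartheta=-0.1655$, $32\beta\approx-0.37$ and $32b_2\approx-1.25$. Thus $b=\beta+b_2/6$ and $a=b_2/2$ are both negative while $u>2v/3$.

In the frame rotating with the helix, the DM term acts as an easy-plane anisotropy. This is renormalized multiplicatively, so $\psi_z$ has a positive gap at zero field. On the line $t=0$ the field adds $E(\Delta^2-2\Delta)\ge0$ to that gap. Since $\psi_z$ enters the free energy only in even powers, the initial rise of $T_{\rm N}$ and statement (ii) carry over.

## References

1. A. E. Jacobs, T. Nikuni and H. Shiba, J. Phys. Soc. Jpn. **62**, 4066 (1993).
2. T. Ohyama and A. E. Jacobs, Phys. Rev. B **52**, 4389 (1995).
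3. T. Werner *et al.*, Solid State Commun. **102**, 609 (1997).
4. U. Schotte, A. Kelnberger and N. Stüßer, J. Phys.: Condens. Matter **10**, 6391 (1998). The experimental results are quoted here as summarized in Ref. 6.
5. H. B. Weber *et al.*, Phys. Rev. B **54**, 15924 (1996).
6. A. E. Jacobs and T. Nikuni, arXiv:cond-mat/9802307 (1998).
7. T. Nikuni and A. E. Jacobs, arXiv:cond-mat/9702201; M. Hosoi, H. Matsuura and M. Ogata, arXiv:1804.09481.
8. D. H. Lee, J. D. Joannopoulos, J. W. Negele and D. P. Landau, Phys. Rev. Lett. **52**, 433 (1984).
9. M. L. Plumer, A. Mailhot and A. Caillé, Phys. Rev. B **48**, 3840 (1993); **49**, 15133 (1994).
10. T. Garel and P. Pfeuty, J. Phys. C **9**, L245 (1976); H. Kawamura, Phys. Rev. B **38**, 4916 (1988).
11. M. E. Fisher and D. R. Nelson, Phys. Rev. Lett. **32**, 1350 (1974).
12. P. Calabrese, A. Pelissetto and E. Vicari, arXiv:cond-mat/0408130.
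13. S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973); J. Rudnick, Phys. Rev. B **18**, 1406 (1978).
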